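# Sharp limits on the persistence of concave price impact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potters and Bouchaud found that the response of the price to a trade is logarithmic in its volume and almost independent of the lag. We determine how much of this law can be caused by the trade, in a market where round trips do not pay. For additive impact with arbitrary dependence on volume and lag, we obtain (a) a necessary and sufficient condition for a finite spread to exclude manipulation, with two-sided bounds on that spread, (b) a sum rule, with a converse, stating that the nonlinear part of impact is square summable in time, and (c) the sharp threshold $\theta\ge(1+\beta)/2$ between the decay exponents of the nonlinear and linear parts. We then drop additivity. In a self-averaging market with linearly predictable order flow, we prove that the efficient price must move in proportion to the volume surprise. A permanent logarithmic response remains possible, and we construct it exactly, but it comes from the selection of trades.

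&nbsp;

The average effect of a trade on the price grows very slowly with its volume [1, 2]. Together with the long memory of order flow [3, 4], this concavity is a basic input of impact models. It is also a source of inconsistency: if small orders move the price more per share than large ones, one may profit by buying in small pieces and selling in large ones.

We count time in trades. Let $v_t$ be the signed volume of order $t$, $\varepsilon_t$ its sign, and $m_t$ the midpoint just before it. The response function is
$$R(V,\tau)=\big\langle\,\varepsilon_t\,(m_{t+\tau}-m_t)\ \big|\ |v_t|=V\big\rangle .$$
The main finding of [1], with lags measured in seconds, was
$$R(V,\tau)\approx\mathcal R(\tau)\ln V, \tag{1}$$
where $\mathcal R$ varies little and appears to have a nonzero limit. A *round trip* is a finite sequence of orders of zero total volume. A *manipulation* is a round trip of negative expected cost. We omit throughout a martingale of news independent of the orders, since it affects neither $R$ nor expected costs.

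The closest earlier results are as follows.

(a) In additive models, permanent impact must be linear [5]. For linear impact, absence of manipulation is governed by positive definiteness of the decay kernel [6].

(b) For impact of the factorised form $K(\tau)f(V)$ and zero spread, Gatheral found necessary conditions [7]. Manipulations satisfying them were found numerically in [8], where a spread was proposed as a remedy. Lee [9] recently proved that, in continuous time, $f$ must be linear. He also determined which power-type costs can repair the factorised power-law model, and classified the models in which the nonlinearity acts after the kernel.

(c) Without additivity, permanent impact can be nonlinear [10]. Proportionality between price changes and the surprise in order flow is a postulate in [11, 12]. Jaisson [13] derives it by assuming that metaorders have linear permanent impact.

In this paper, we first treat all additive models, factorised or not, with a spread and on all horizons. In contrast with (b), concave impact with long memory turns out to be admissible, and we find exactly how slowly it may decay. Second, we derive the surprise law for arbitrary history-dependent pricing rules, and identify what (1) then measures. The results are theoretical and use no data.

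## 1 Results on additive impact models

Orders take values in $\{0\}\cup\pm\mathcal V$, where $\mathcal V$ is a finite set of positive sizes. The midpoint is
$$m_t=\sum_{u<t}G(v_u,t-u). \tag{2}$$
We assume only that $G$ is odd in the volume and has a limit $G_\infty(V)$ as $\tau\to\infty$.

Order $t$ is filled at $m_t+\frac12G_\infty(v_t)+s\varepsilon_t$, where $s\ge0$ is the half-spread. A round trip therefore costs
$$\mathcal C(v)+s\|v\|_1,\qquad \mathcal C(v)=\sum_tv_t\big[m_t+\tfrac12G_\infty(v_t)\big],\qquad \|v\|_1=\sum_t|v_t|.$$
Let $s^*(T)$ be the least $s$ that excludes manipulations of length at most $T$, and let $s^*=\sup_Ts^*(T)$. The term $\frac12G_\infty$ is a convention: any bounded cost per share shifts $s^*(T)$ by a bounded amount. In particular, suppose that $G_\infty\ge0$ and that a market without manipulation fills orders within $S/2$ of the midpoint. Then $s^*\le S/2$.

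Put $g=G-G_\infty$ and $\hat g_z(V)=\sum_{\tau\ge1}g(V,\tau)z^\tau$ for complex $|z|<1$. For a probability $w$ on $\mathcal V$, with average $E_w$, define
$$A(z)=\operatorname{Re}E_w[\hat g_z],\qquad B(z)^2=E_w[V]\;E_w\big[|\hat g_z|^2/V\big]-\big|E_w[\hat g_z]\big|^2,$$
$$\Lambda_w=\sup_{|z|<1}\tfrac12\Big(\sqrt{A^2+B^2}-A\Big). \tag{3}$$
Here $A$ measures the cost of an oscillating flow. The quantity $B\ge0$ measures nonlinearity: by Cauchy–Schwarz, it vanishes exactly when $\hat g_z\propto V$ on the support of $w$.

Let $\phi=(\phi_1,\dots,\phi_r)$ be a real basis of the space spanned by the functions $V\mapsto V$ and $V\mapsto G(V,\tau)$, $\tau\ge1$. Call $w$ *optimal* if it maximises the determinant of $M_w=E_w[\phi\phi^{\mathsf T}/V]$. The maximum is attained and positive. Finally, let $\rho=(\max\mathcal V/\min\mathcal V)^{1/2}$.

**Theorem 1.** *If $G_\infty$ is not proportional to $V$, then $s^*=\infty$. Otherwise, for optimal $w$,*
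$$\frac{2\rho}{(1+\rho)^2}\,\Lambda_w\ \le\ s^*\ \le\ r\,\Lambda_w , \tag{4}$$
*and the lower bound holds for every $w$. Thus a finite spread excludes all manipulation if and only if $G_\infty$ is linear and, for optimal $w$ and some $\Lambda>0$,*
$$B(z)^2\le4\Lambda\,[\Lambda+A(z)]\qquad\text{for all }|z|<1. \tag{5}$$

For a linear plus a logarithmic term, with any two kernels and sizes spanning two decades, the bounds in (4) differ by a factor of about 12. The theorem leads to three sharp statements on the lifetime of concavity.

**(i) Factorised impact.** *Let $G=K(\tau)f(V)$, with $f$ not proportional to $V$. Then $s^*<\infty$ if and only if $K\to0$ and $\sum_\tau K(\tau)z^\tau$ is bounded on the unit disc. For $K\ge0$, this means $\sum_\tau K(\tau)<\infty$.*

**(ii) Sum rule.** *For every $G$ and any two sizes $V$ and $qV$,*
$$\sum_{\tau\ge1}\big[qG(V,\tau)-G(qV,\tau)\big]^2\le4\,(1+\sqrt q)^4\,(s^*)^2. \tag{6}$$
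*Conversely, if $K(V,\tau)$ is square summable in $\tau$ for each $V$, there is a kernel $L(\tau)\to0$ such that $G=VL(\tau)+K(V,\tau)$ has $s^*<\infty$.*

**(iii) Power laws.** *Let $G=\ell V\tau^{-\beta}+f(V)\tau^{-\theta}$, with $\ell>0$, $0<\beta<1$, $\theta\ge0$, and $f$ not proportional to $V$. Then*
$$s^*<\infty\iff\theta\ge\frac{1+\beta}2. \tag{7}$$
*Below this threshold, for large $T$ and up to constant factors,*
$$s^*(T)\asymp\begin{cases}T^{1-\theta},&\theta\le\beta,\\ T^{1+\beta-2\theta},&\beta\le\theta<(1+\beta)/2.\end{cases} \tag{8}$$

Inequalities in the frequency domain such as (5) are familiar from control theory [14]. Two devices below, mixing sizes so as to move the price with no net volume and closing a position after a long pause, have counterparts in [9].

**Proof of Theorem 1.** *The permanent part.* This step is essentially the argument of [5]. Make $n$ purchases of size $V'$, then $n$ of size $V$, then $n$ sales of size $V'$, then $n$ of size $V$. As the pauses between orders grow,
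$$\mathcal C\to n^2\,[VG_\infty(V')-V'G_\infty(V)],$$
while the volume is $2n(V+V')$. Since $V$ and $V'$ can be exchanged, $s^*<\infty$ forces $G_\infty=\lambda V$.

This linear part contributes $\frac\lambda2(\sum_tv_t)^2$ to $\mathcal C$, which is zero on a round trip. We may therefore replace $G$ by $g$. Now any finite sequence $v$, followed after a long pause by $-v$, is a round trip whose cost tends to twice that of $v$. Hence $s\ge s^*$ if and only if
$$\sum_{u<t}v_t\,g(v_u,t-u)+s\|v\|_1\ge0\quad\text{for every finite sequence }v. \tag{9}$$

*A quadratic form.* On complex functions on the support of $w$, use the scalar product $(a,b)=E_w[\bar ab/V]$. Write $e(V)=V$ and
$$H_z(a)=\operatorname{Re}\big[\,\overline{(a,e)}\,(a,\hat g_z)\big].$$
The component of $\hat g_z$ orthogonal to $e$ has norm $B/\|e\|$. Let $a_1$ and $a_2$ be the coordinates of $a$ along the unit vectors in the directions of $e$ and of this component. Then
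$$H_z(a)=A|a_1|^2+B\operatorname{Re}(a_1\bar a_2),$$
where the second term is absent if $B=0$. This form has eigenvalues $\frac12(A\pm\sqrt{A^2+B^2})$. So $\Lambda_w$ is the least nonnegative number such that
$$H_z(a)\ge-\Lambda_w\|a\|^2\quad\text{for all }a\text{ and }z. \tag{10}$$

*The lower bound.* Fix $z$ and $a\ne0$, scaled so that $E_w[|a|/V]=1$. Put $c_V=w(V)\overline{a(V)}/V$, so that $\sum_V|c_V|=1$. Draw a uniform phase $\varphi$, and an independent frequency $\omega$ from the Poisson kernel at $z$, for which $\mathbb E\,e^{i\omega\tau}=z^\tau$ when $\tau\ge0$. Given $\omega$ and $\varphi$, draw $v_1,\dots,v_T$ independently with
$$\mathbb P(v_t=\pm V)=\tfrac12\Big[\,|c_V|\pm\operatorname{Re}\big(c_Ve^{-i\omega t-i\varphi}\big)\Big].$$
For a real odd function $F$, the conditional mean of $F(v_t)$ is $\operatorname{Re}[(a,F)e^{-i\omega t-i\varphi}]$. Averaging over $\varphi$ and then $\omega$ gives, for $\tau\ge1$,
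$$\mathbb E\,[v_{u+\tau}\,g(v_u,\tau)]=\tfrac12\operatorname{Re}\big[\,\overline{(a,e)}\,(a,g(\cdot,\tau))\,z^\tau\big].$$
Also $\mathbb E|v_t|=E_w|a|$. Average (9), divide by $T$ and let $T\to\infty$. The series in $\tau$ converges absolutely, and we obtain
$$H_z(a)\ge-2s^*\,E_w|a|\;E_w[|a|/V].$$

Kantorovich's inequality states that $\langle x\rangle\langle1/x\rangle\le(1+\rho)^2/4\rho$ for a positive variable whose extreme values have ratio at most $\rho$. Apply it to $x=\sqrt V$, with weights proportional to $w|a|/\sqrt V$:
$$E_w|a|\;E_w[|a|/V]\le\frac{(1+\rho)^2}{4\rho}\Big(E_w\big[|a|/\sqrt V\big]\Big)^2\le\frac{(1+\rho)^2}{4\rho}\|a\|^2 .$$
Comparison with (10) proves the lower bound.

*The upper bound.* Let $w$ be optimal. The derivative of $\ln\det M_{(1-x)w+x\delta_V}$ at $x=0$ is nonpositive, which gives
$$\phi(V)^{\mathsf T}M_w^{-1}\phi(V)\le rV\quad\text{for every }V\in\mathcal V .$$
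This is the Kiefer–Wolfowitz argument [15]. The function $k_V=\phi(V)^{\mathsf T}M_w^{-1}\phi(\cdot)$ therefore satisfies $\|k_V\|^2\le rV$. It also satisfies $(k_V,F)=F(V)$ for every $F$ in the complex span of $\phi$.

Set $k_{-V}=-k_V$ and $k_0=0$. For a finite sequence $v$, let $a_\omega=\sum_tk_{v_t}e^{-i\omega t}$, so that $(a_\omega,F)=\sum_tF(v_t)e^{i\omega t}$. For $0<x<1$, Parseval's identity and (10) give
$$\sum_{u<t}x^{t-u}v_t\,g(v_u,t-u)=\int_{-\pi}^{\pi}H_{xe^{i\omega}}(a_\omega)\frac{d\omega}{2\pi}\ge-\Lambda_w\sum_t\|k_{v_t}\|^2\ge-r\Lambda_w\|v\|_1 .$$
Letting $x\to1$ proves (9) with $s=r\Lambda_w$. Finally, for $\Lambda>0$, (5) is a rearrangement of $\Lambda_w\le\Lambda$. ∎

The bounds (4) also hold in continuous time, with $v$ a piecewise constant trading rate and $G(V,\cdot)$ locally integrable and tending to zero. Replace $z^\tau$ by $e^{-p\tau}$ with $\operatorname{Re}p>0$, sums by integrals, and Parseval's identity by Plancherel's. For the lower bound, take $\omega$ Cauchy distributed with $\mathbb E\,e^{i\omega\tau}=e^{-p\tau}$, and draw one rate for each cell of a grid. As the mesh shrinks, the correlations at distinct times converge boundedly to those computed above, so the mean cost converges.

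In that setting, $s^*=0$ if and only if $B\equiv0$ and $A\ge0$, that is, if and only if impact is linear and positive definite. The rigidity theorem of [9], for odd laws, decaying convolution kernels and unrestricted horizons, is thus the factorised, zero-spread case of (4). (Lee also covers fixed horizons and more general kernels, which we do not.)

**Point (i).** We may assume $K\not\equiv0$. A nonzero limit of $K$ makes $G_\infty$ nonlinear, so let $K\to0$ and write $\hat K=\sum_\tau K(\tau)z^\tau$. For optimal $w$, the matrix $M_w$ is invertible, so $f$ is not proportional to $V$ on the support of $w$. Hence $B=b|\hat K|$ with $b>0$, while $|A|\le|E_wf|\,|\hat K|$. The expression in (3) then lies between two positive multiples of $|\hat K|$. ∎

**Point (ii).** Assume $s^*<\infty$. Keep only the two sizes $V$ and $qV$, which cannot increase $s^*$, and give them equal weights. Then
$$B^2=\frac{|q\hat g_z(V)-\hat g_z(qV)|^2}{4q},\qquad \Lambda_w\le\frac{(1+\sqrt q)^2}{2\sqrt q}\,s^*.$$
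By (3), $B^2\le4\Lambda_w(\Lambda_w+A)$. The function $A$ is harmonic and $A(0)=0$, so its mean on every circle $|z|=x$ vanishes. The mean of $B^2$ is therefore at most $4\Lambda_w^2$. Parseval's identity and the limit $x\to1$ give (6) for $g$, and hence for $G$, because $G_\infty$ is linear.

For the converse, take
$$L(\tau)=\sum_V\sum_{j\ge1}K(V,j)K(V,j+\tau),$$
which tends to zero by Cauchy–Schwarz. Given a finite sequence $v$, let $y_V(u)=\sum_{\tau\ge1}K(V,\tau)v_{u+\tau}$ for $u\in\mathbb Z$. Expanding the squares shows that
$$\mathcal C(v)=\tfrac12\sum_{V,u}y_V(u)^2-\tfrac12L(0)\sum_tv_t^2+\sum_{u:\,v_u\ne0}\varepsilon_u\,y_{|v_u|}(u).$$
Since $\frac12y^2\pm y\ge-\frac12$, we get $s^*\le\frac12L(0)\max\mathcal V+1/(2\min\mathcal V)$. ∎

**Point (iii).** Below, $c$ and $C$ denote positive constants independent of $T$ and $v$. We drop the term $\frac12G_\infty$, which is present only for $\theta=0$ and shifts $s^*(T)$ by a bounded amount.

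For the upper bounds, let $P(\omega)=\sum_{\tau\ge1}\tau^{-\beta}\cos\omega\tau$. This function is continuous on $(0,\pi]$, is integrable with the displayed Fourier series, and behaves as $\Gamma(1-\beta)\sin(\pi\beta/2)|\omega|^{\beta-1}$ at zero [16, Ch. V]. Hence $\ell P\ge c|\omega|^{\beta-1}-C$.

Let $K_T(\omega)=\sum_{1\le\tau<T}\tau^{-\theta}e^{i\omega\tau}$. Split the sum at $\tau=1/|\omega|$ and sum the remainder by parts. For $\theta<1$ this gives
$$|K_T(\omega)|\le C\min(T,1/|\omega|)^{1-\theta},$$
and for $\theta\ge1$ it gives $|K_T|\le C(1+|\ln|\omega||)$.

Write $\hat v=\sum_tv_te^{i\omega t}$ and $\hat f=\sum_tf(v_t)e^{i\omega t}$. Both have mean square at most $C\|v\|_1$. For a sequence of length $T$,
$$\mathcal C(v)=\int_{-\pi}^{\pi}\Big[\ell P|\hat v|^2+\operatorname{Re}\big(\overline{\hat v}\,K_T\hat f\big)\Big]\frac{d\omega}{2\pi}.$$
For $\theta<1$, bounding $|K_T|$ by its maximum gives $s^*(T)\le CT^{1-\theta}$. For every $\theta$, completing the square in $|\hat v|$ gives
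$$s^*(T)\le C+C\sup_\omega|\omega|^{1-\beta}|K_T(\omega)|^2\le C\,T^{\max(0,\,1+\beta-2\theta)}.$$

For the lower bounds, let $\theta<(1+\beta)/2$. The points $\pm(V,f(V))$ span the plane. So there is $\delta>0$ such that every point of $[-\delta,\delta]^2$ is the mean of $(v,f(v))$ for some distribution of orders.

Let $N=\lfloor T/4\rfloor$ and $0<x\le\delta$. Send $N$ independent orders with mean $(0,\delta)$, then $N$ with mean $(-x,0)$, and then repeat these $2N$ orders with their signs reversed. Every realisation is a round trip. Only the $2N$ pairs formed by an order and its reversed copy are dependent, and they contribute $O(N)$ to the mean cost.

Let $J_j$ be the sum of $(t-u)^{-\theta}$ over $t$ and $u$ in two of the four blocks, $j$ blocks apart. Then $J_3\le J_1$ and $J_1\ge N^2(2N)^{-\theta}$. Therefore
$$\mathbb E\,\mathcal C\le Cx^2N^{2-\beta}+x\delta(J_3-2J_1)+CN\le Cx^2N^{2-\beta}-cxN^{2-\theta}+CN.$$
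Take $x$ to be a small constant times $\min(1,N^{\beta-\theta})$. For large $N$ we get $\mathbb E\,\mathcal C\le-cN^{1+\chi}$, with $\chi=\min(1-\theta,\,1+\beta-2\theta)>0$. Some realisation does at least as well, and its volume is $O(N)$. This proves (7) and (8). ∎

The last estimate shows why concavity with long memory can survive. Pushing the price costs only the spread, but profiting from it requires a sustained net flow, which a slowly decaying linear impact makes expensive. If sign correlations decay as $\tau^{-\gamma}$, diffusive prices call for $\beta=(1-\gamma)/2$ [3], and (7) becomes $\theta\ge(3-\gamma)/4$. For $\gamma=1/2$, the linear part decays as $\tau^{-1/4}$, and a logarithmic part may decay as $\tau^{-5/8}$ but with no smaller exponent.

## 2 The measured response function

The response $R$ differs from the bare impact $G$ because orders are correlated. Suppose first that (2) holds, and that the size of each order is independent of its sign and of the other orders. The signs may have any correlations. Then $R(V,\tau)=G(V,\tau)+R_0(\tau)$, with $R_0$ independent of $V$.

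Apply (6) to the pairs $(V,qV)$ and $(qV,q^2V)$, with $q>1$. The difference of the two brackets is unchanged if $G$ is replaced by $R$. It equals $(q-1)\ln q\;\mathcal R(\tau)$ at every lag where (1) holds for these three sizes. Summing over those lags, the triangle inequality gives
$$\Big(\sum_\tau\mathcal R(\tau)^2\Big)^{1/2}\le\frac{4(\sqrt q+1)}{(\sqrt q-1)\ln q}\;s^*. \tag{11}$$
For $q=25$ and $s^*\le S/2$, the right side is less than $S$. A logarithmic slope of $S/10$ over this range of sizes could then persist for fewer than 100 trades.

A lasting law (1) thus requires either sizes that depend on the state of the market, or a failure of additivity. We now show that, in the following broad class of markets, the second possibility alone cannot make it permanent.

Let $\mathcal V=\{1,\dots,M\}$. A *pricing rule* is any family of functions $I_t(v_1,\dots,v_{t-1})$ giving the expected midpoint after that sequence has been submitted. It is free of manipulation if, for some finite $s$,
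$$\sum_tv_tI_t+s\|v\|_1\ge0\quad\text{for every round trip.} \tag{12}$$

In ordinary operation the market receives a random flow of orders. Let $\mathcal F_{t-1}$ be the information available just before order $t$. Write $\tilde v_t=\mathbb E[v_t|\mathcal F_{t-1}]$ for the forecast and $\eta_t=v_t-\tilde v_t$ for the surprise. Let $p_t=\sum_{u<t}d_u$ be an efficient price, where the $d_u$ are uniformly bounded martingale differences for $(\mathcal F_u)$. We assume:

- **Self-averaging.** The time averages of $\eta_t^2$, $\eta_td_t$, $d_t^2$ and $|I_t-p_t|$ converge in probability to finite constants. The first is $\sigma^2>0$.
- **Linear predictability.** We have $v_t=\sum_{k=0}^{t-1}b_k\eta_{t-k}$, where $b_k=O(k^{\alpha-1})$ and $D_k=b_0+\dots+b_k\sim\kappa k^\alpha$, for some $\kappa>0$ and $0\le\alpha<1/2$.

An unpredictable flow has $\alpha=0$. A fractionally integrated flow with correlation exponent $\gamma$ has $\alpha=(1-\gamma)/2$.

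**Theorem 2.** *Under these assumptions, (12) implies that there is a constant $\lambda$ such that*
$$\frac1T\sum_{t\le T}\mathbb E\,(d_t-\lambda\eta_t)^2\longrightarrow0. \tag{13}$$

**Proof.** Choose $\lambda$ so that, with $\xi_t=d_t-\lambda\eta_t$, the time average of $\eta_t\xi_t$ tends to zero. The time average of $\xi_t^2$ tends to a constant $\nu^2$. By bounded convergence it is enough to prove $\nu=0$. We show that otherwise some realisation of the ordinary flow yields a manipulation.

Let $Q_n=v_1+\dots+v_n$. Whenever $|Q_n|\le M$, appending the order $-Q_n$ gives a round trip. Apply (12) to it, and use the identity $\sum_{t\le n}v_t(p_{n+1}-p_t)=\sum_{t\le n}Q_td_t$:
$$\sum_{t\le n}Q_td_t\le sM(n+1)+M\sum_{t\le n+1}|I_t-p_t|.$$
The products $v_td_t$ are bounded. By self-averaging, there is thus a constant $C_0>0$ such that, with probability tending to one as $T\to\infty$,
$$\sum_{t\le n}Q_{t-1}d_t\le C_0T\quad\text{for all }n\le2T\text{ with }|Q_n|\le M. \tag{14}$$

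We next take a scaling limit for $0\le x\le2$. The pair $(\eta,\xi)$ consists of bounded martingale differences whose averaged covariations converge to constants. The martingale functional central limit theorem [17, Thm. 7.1.4] gives
$$T^{-1/2}\sum_{t\le xT}(\eta_t,\xi_t)\Rightarrow\big(\sigma W(x),\,\nu W'(x)\big),$$
where $W$ and $W'$ are independent Brownian motions.

We have $Q_n=\sum_{u\le n}D_{n-u}\eta_u$, and the rescaled kernel converges boundedly to $\kappa(x-y)^\alpha$ for $y<x$. Approximate it in $L^2$ by step functions. Since the $\eta_u$ are bounded and orthogonal, this gives joint convergence of finite-dimensional distributions,
$$T^{-\alpha-1/2}Q_{\lfloor xT\rfloor}\Rightarrow X(x)=\kappa\sigma\int_0^x(x-y)^\alpha\,dW(y).$$
For tightness, set $D_j=0$ for $j<0$. The difference $D_{j+n}-D_j$ is $O(n^\alpha)$ for $j\le n$, and $O(nj^{\alpha-1})$ for $j>n$. Burkholder's inequality then gives
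$$\mathbb E\,(Q_{t+n}-Q_t)^4\le C\Big(\sum_{j\ge-n}(D_{j+n}-D_j)^2\Big)^2\le Cn^{2+4\alpha}.$$
By Kolmogorov's criterion, the convergence holds in path space, with a continuous limit.

Stochastic integrals converge along with adapted integrands and their integrators when the latter are martingales with uniformly bounded mean quadratic variation [18, Thm. 2.2]. Hence, jointly,
$$T^{-1-\alpha}\sum_{t\le xT}Q_{t-1}d_t\Rightarrow Z(x)=\int_0^xX\,(\lambda\sigma\,dW+\nu\,dW').$$

Suppose $\nu>0$. The Gaussian pair $(X(1),X(2))$ is nondegenerate, so $X(1)>0>X(2)$ has positive probability. Condition on $W$ and on the increments of $W'$ over $[1,2]$. On that interval, $Z$ is then a known continuous function plus the variable $\nu\int_0^1X\,dW'$, which is Gaussian with positive variance. Therefore the event
$$X(1)>0>X(2),\qquad\min_{[1,2]}Z>C_0$$
has positive probability.

These strict inequalities survive small uniform perturbations. They therefore hold for the rescaled discrete processes with probability bounded away from zero for large $T$. On that event $Q_n$ changes sign between $T$ and $2T$, so $|Q_n|\le M$ for some $n$ in this range. At that time the sum in (14) exceeds $C_0T^{1+\alpha}\ge C_0T$, a contradiction. ∎

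To read the result in terms of $R$, write the observed midpoint as $m_t=p_t+h_t$, where $h_t$ is the mispricing just before order $t$. Take a size $V$ of positive frequency. Let $\langle\cdot|V\rangle$ denote long-run averages of expectations over trades of that size, which we assume exist. The increments $d_u$ with $u>t$ average to zero, and (13) allows us to replace $d_t$ by $\lambda(v_t-\tilde v_t)$. Thus
$$R(V,\tau)=\lambda V-\big\langle\varepsilon_t(\lambda\tilde v_t+h_t)\,\big|\,V\big\rangle+\big\langle\varepsilon_th_{t+\tau}\,\big|\,V\big\rangle. \tag{15}$$
Suppose the mispricing eventually forgets a given trade, so that the last term vanishes at large lags. Then *all the nonlinearity of the permanent response comes from quantities known before the trade*. For symmetric orders drawn independently of the past, $R(V,\infty)=\lambda V$, however complicated the pricing rule.

The middle term of (15) is enough to produce (1) exactly, including the rise and partial decline of $\mathcal R$ reported in [1]. Let $f$ be any odd function, for instance $f(V)=\ln V$ for $V>0$. Let $\mathcal R$ be any sequence with $\sum_\tau|\mathcal R(\tau)-1|<\infty$, and let $w$ be a symmetric probability charging all of $\pm\mathcal V$. Put
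$$\lambda=\frac{E_w[vf(v)]}{E_w[v^2]},\qquad\psi(v)=f(v)-\lambda v,$$
and choose $\mu>\max|\psi|$. Let $\zeta_t=\pm\mu$ be independent symmetric quote fluctuations, visible before order $t$. Define
$$m_t=\lambda Q_{t-1}+\sum_{u<t}[\mathcal R(t-u)-1]f(v_u)+\zeta_t,\qquad \mathbb P(v_t=v\,|\,\mathcal F_{t-1})=w(v)\Big[1-\frac{\zeta_t\psi(v)}{\mu^2}\Big].$$

The pairs $(\zeta_t,v_t)$ are independent and identically distributed, with $\tilde v_t=0$ and $\mathbb E[\zeta_t|v_t]=-\psi(v_t)$. The three terms of $m_t$ contribute $\lambda V$, $[\mathcal R(\tau)-1]f(V)$ and $\psi(V)$ to the response. Hence
$$R(V,\tau)=\mathcal R(\tau)f(V)\qquad\text{for all }V\text{ and all }\tau\ge1.$$
The last two terms of $m_t$ are uniformly bounded, and the first costs $-\frac\lambda2\sum_tv_t^2$ on a round trip. A finite spread therefore excludes manipulation, even by a trader who observes $\zeta_t$.

That traders adapt their sizes to the available liquidity was already noted in [1] and documented in [19]. Equation (15) shows that, under our assumptions, a dependence of this kind is necessary for a permanent logarithm, and the example shows that it is sufficient. This qualifies the suggestion in [1] that the market adopts each new midpoint as its reference price: the efficient price retains only a fixed multiple of the volume surprise. The distinction could be tested with orders whose signs and sizes are drawn at random. In an additive market their response is $G$, and it must obey (6).

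Three limits should be kept in mind. Theorem 1 decides exactly whether $s^*$ is finite, but gives its value only within the factor in (4). Both theorems treat the pricing rule as fixed, an assumption questioned in [20], and (12) allows a round trip to make up the whole flow. Finally, outside news that is correlated with the orders would add a forecasting term to (15). Like selection, such a term would not be caused by the trade.
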